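\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]
\newcommand{\Rtwo}{\mathring{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}

\title[Sphere Theorems for $(n+\frac{n-2}{n})$-Positivity]
{Sphere Theorems for $(n+\frac{n-2}{n})$-Positive Curvature Operator of the Second Kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed Riemannian manifold of dimension $n\geq5$ with $(n+\frac{n-2}{n})$-positive curvature operator of the second kind is finitely covered by a rational homology sphere, and that it is diffeomorphic to a spherical space form if its Weyl tensor is harmonic. We also treat the nonnegative case. The constant is optimal for both statements in every dimension. This settles the rational homology version of a conjecture of X.~Li and answers a question of Fu, Lu, and Dai. The main step is to rewrite the Bochner curvature term by means of totally symmetric four-tensors.
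\end{abstract}

\maketitle

\section{Introduction}

The curvature tensor of a Riemannian manifold $(M^n,g)$ induces a self-adjoint operator $\Rtwo$ on traceless symmetric two-tensors, called the curvature operator of the second kind. Its pinching properties were studied by Bourguignon and Karcher \cite{BK78}, and Nishikawa \cite{Nis86} conjectured that a closed manifold with $\Rtwo>0$ is diffeomorphic to a spherical space form.

Let $\lambda_1\leq\cdots\leq\lambda_N$ be the eigenvalues of $\Rtwo$, where $N=\frac{(n-1)(n+2)}2$. For $\alpha\in[1,N)$ and $k=\lfloor\alpha\rfloor$, one calls $\Rtwo$ $\alpha$-positive (respectively, $\alpha$-nonnegative) if
\[
\lambda_1+\cdots+\lambda_k+(\alpha-k)\lambda_{k+1}>0\qquad(\text{respectively, }\geq0)
\]
at every point. The condition becomes weaker as $\alpha$ increases.

Cao, Gursky, and Tran \cite{CGT23} proved Nishikawa's conjecture with $\alpha=2$. Li \cite{Li24a} reached $\alpha=3$, and Cheng and Wang \cite{CW26} reached $\alpha=\frac{10}3$, the largest value that implies the PIC1 condition. Li \cite{Li22} also showed that $4\frac12$-positivity implies positive isotropic curvature and positive Ricci curvature. By the classification of Brendle \cite{Bre19}, recently extended to all dimensions by Brendle and Tsiamis \cite{BT26}, the universal cover of a closed $4\frac12$-positive manifold of dimension $n\geq4$ is therefore diffeomorphic to $\mathbb S^n$. Using the Bochner technique, Nienhaus, Petersen, and Wink \cite{NPW23} proved that a closed orientable $\frac{n+2}2$-nonnegative manifold is flat or a rational homology sphere.

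The example $\mathbb S^{n-1}\times\mathbb S^1$ shows that no sphere theorem can hold beyond
\[
\alpha_n:=n+\frac{n-2}n=\frac{(n-1)(n+2)}n .
\]
Li \cite{Li22} conjectured that every closed $\alpha_n$-positive manifold is diffeomorphic to a spherical space form, and proved this for $n\leq4$. Our main result reaches the constant $\alpha_n$ in all remaining dimensions, on the level of rational homology.

\begin{theorem}\label{thm:main}
Let $(M^n,g)$ be a connected closed Riemannian manifold of dimension $n\geq5$, with universal cover $\widetilde M$.
\begin{enumerate}
\item If $\Rtwo$ is $\alpha_n$-positive, then $\widetilde M$ is compact and is a rational homology sphere.
\item If $\Rtwo$ is $\alpha_n$-nonnegative, then $(M,g)$ is flat, or $\widetilde M$ is isometric to $\mathbb S^{n-1}\times\R$ up to scaling, or the conclusion of \textup{(1)} holds.
\end{enumerate}
\end{theorem}

For metrics with harmonic Weyl tensor, that is, with $\operatorname{div}W=0$, we obtain the full conjecture.

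\begin{theorem}\label{thm:weyl}
Let $(M^n,g)$ be a connected closed Riemannian manifold of dimension $n\geq5$ with harmonic Weyl tensor.
\begin{enumerate}
\item If $\Rtwo$ is $\alpha_n$-positive, then $(M,g)$ is conformally diffeomorphic to a spherical space form. If moreover $g$ has harmonic curvature, then it has constant sectional curvature.
\item If $\Rtwo$ is $\alpha_n$-nonnegative, then $(M,g)$ is flat, or $\widetilde M$ is isometric to $\mathbb S^{n-1}\times\R$ up to scaling, or the conclusions of \textup{(1)} hold.
\end{enumerate}
\end{theorem}

Both theorems rest on one algebraic statement about the curvature term $\Ric_L$ of the Lichnerowicz Laplacian, which is recalled in \eqref{eq:RicL}.

\begin{lemma}\label{lem:main}
Let $R\neq0$ be an algebraic curvature tensor in dimension $n\geq5$ such that $\Rtwo$ is $\alpha_n$-nonnegative. Then
\begin{enumerate}
\item $\langle\Ric_L\omega,\omega\rangle>0$ for every nonzero $p$-form $\omega$ with $2\leq p\leq n-2$;
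\item $\langle\Ric_LW,W\rangle>0$ for every nonzero algebraic Weyl tensor $W$.
\end{enumerate}
\end{lemma}

As in \cite{NPW23}, we write these terms as weighted sums of the eigenvalues $\lambda_a$. The weights are not unique, because curvature tensors are orthogonal to totally symmetric four-tensors. We use this freedom to lower the largest weight while keeping all weights positive. This is an analogue, for the operator of the second kind, of Thorpe's trick of adding a four-form to the curvature operator; see Wink \cite{Win26} for a Thorpe trick in the Bochner technique.

\begin{remark}
The results compare with earlier work as follows.
\begin{enumerate}
\item Theorem \ref{thm:main} raises the constant $\frac{n+2}2$ of \cite{NPW23} to the optimal one. The degree-dependent constants in \cite{NPW23} reach $\alpha_n$ in middle degrees, but not in low degrees. Related vanishing theorems under cone conditions, and for a shifted operator, appear in \cite{Li25} and \cite{LP26}.
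\item Fu, Lu, and Dai \cite{FLD26} asked whether closed $\alpha_n$-positive manifolds with harmonic curvature are spherical space forms. Theorem \ref{thm:weyl} answers this. The Einstein case was settled by Li and Petersen \cite{LP26}, with a constant asymptotic to $\frac{5n}4$. For harmonic curvature or harmonic Weyl tensor, the best previous constant was $\frac{3(n-1)}4$, due to Fu and Lu \cite{FL26}. Our proof of Lemma \ref{lem:main}(2) borrows from both papers, as indicated below.
\item We do not prove Li's conjecture for arbitrary metrics. The hypothesis of Theorem \ref{thm:main} is much weaker than those of \cite{CW26,Li22}, but so is its conclusion: we determine neither the torsion in the homology nor the diffeomorphism type. For the latter, $4\frac12$ remains the best known constant. Example \ref{ex:PIC} shows that a larger one cannot be obtained by deducing positive isotropic curvature.
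\end{enumerate}
\end{remark}

Section 2 contains the weight principle, the identity behind the change of weights, and the Bochner formulas. In Section 3 we prove Lemma \ref{lem:main}, deduce the two theorems, and discuss optimality.

\section{Preliminaries}

\subsection{The curvature operator of the second kind}

Let $(V,g)$ be an $n$-dimensional Euclidean space. We identify symmetric two-tensors with symmetric endomorphisms, set $\langle\vp,\psi\rangle=\tr(\vp\psi)$, and write $S_0^2(V)$ for the traceless ones. Let $R$ be an algebraic curvature tensor, with $R_{ijij}=1$ ($i\neq j$) for the tensor $I$ of the unit sphere. It defines a self-adjoint operator $\bar R$ on symmetric two-tensors with components
\[
\bar R_{il,jk}=\tfrac12(R_{ijkl}+R_{ikjl}),
\]
and $\Rtwo$ is the compression of $\bar R$ to $S_0^2(V)$. For orthonormal $e_1,e_2$, the quadratic form of $\Rtwo$ takes the value $R_{1212}$ on $(e_1\otimes e_2+e_2\otimes e_1)/\sqrt2$. Hence $\Rtwo=0$ only if $R=0$. Throughout, we abbreviate
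\[
\ell:=(n+2)(n+4).
\]

Let $\vp_1,\dots,\vp_N$ be an orthonormal eigenbasis of $\Rtwo$. For a quadratic form $Q=Q(\vp)$ on $S_0^2(V)$, put
\[
[Q]:=\sum_a\lambda_aQ(\vp_a).
\]
This is linear in $R$, and $[Q]=\tr Q$ when $R=I$. The following is a strict form of the weight principle of \cite{PW21,NPW23}.

\begin{lemma}\label{lem:weight}
Suppose that $R\neq0$, that $\Rtwo$ is $\alpha_n$-nonnegative, and that $0<Q(\vp)<\frac{\tr Q}{\alpha_n}$ for all unit $\vp\in S_0^2(V)$. Then $[Q]>0$.
\end{lemma}

\begin{proof}
Let $H=\tr Q/\alpha_n$ and $t=\lambda_{n+1}$. Since $n<\alpha_n<n+1$,
\[
[Q]=t\tr Q+\sum_a(\lambda_a-t)Q(\vp_a)
\geq H\Big(\alpha_nt+\sum_{a\leq n}(\lambda_a-t)\Big).
\]
The last bracket equals $\lambda_1+\dots+\lambda_n+\frac{n-2}n\lambda_{n+1}\geq0$. As $0<Q(\vp_a)<H$, the displayed inequality is strict unless all $\lambda_a$ equal $t$. In that case $t>0$, because $R\neq0$, and $[Q]=t\tr Q>0$.
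\end{proof}

Since $\sum_i\bar R_{ii,jk}=-\Ric_{jk}$, we have
\begin{equation}\label{eq:proj}
\sum_a\lambda_a(\vp_a)_{il}(\vp_a)_{jk}
=\bar R_{il,jk}+\frac1n(\delta_{il}\Ric_{jk}+\Ric_{il}\delta_{jk})-\frac{\scal}{n^2}\delta_{il}\delta_{jk}.
\end{equation}
Indeed, the right-hand side is traceless in each pair of indices and agrees with $\bar R$ on $S_0^2(V)$. Contracting $l$ with $j$ gives, for every symmetric $B$,
\begin{equation}\label{eq:traces}
[\tr(B\vp^2)]=\frac{n+4}{2n}\langle\Ric,B\rangle-\frac{\scal}{n^2}\tr B,
\qquad
[|\vp|^2]=\frac{n+2}{2n}\scal.
\end{equation}

The next lemma lets us change the weights without changing the sum.

\begin{lemma}\label{lem:null}
Let $\Sigma$ be a totally symmetric four-tensor, let $\sigma_{jk}=\sum_i\Sigma_{iijk}$, and set
\[
N_\Sigma(\vp)=\sum\Sigma_{iljk}\vp_{il}\vp_{jk}-\frac4{n+4}\tr(\sigma\vp^2)+\frac{2\tr\sigma}{\ell}|\vp|^2.
\]
Then $[N_\Sigma]=0$ for every algebraic curvature tensor $R$.
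\end{lemma}

\begin{proof}
Since $R$ is skew in its first two indices, $\bar R$ is orthogonal to $\Sigma$. By \eqref{eq:proj}, the first term of $N_\Sigma$ therefore contributes $\frac2n\langle\Ric,\sigma\rangle-\frac{\scal}{n^2}\tr\sigma$. By \eqref{eq:traces}, the other two contribute
\[
-\frac2n\langle\Ric,\sigma\rangle+\frac{4\scal\tr\sigma}{n^2(n+4)}+\frac{\scal\tr\sigma}{n(n+4)}
=-\frac2n\langle\Ric,\sigma\rangle+\frac{\scal}{n^2}\tr\sigma.\qedhere
\]
\end{proof}

\subsection{The Bochner formulas}

For a tensor $T$ of rank $m$, define
\begin{equation}\label{eq:RicL}
(\Ric_LT)_{i_1\dots i_m}=\sum_{r}\sum_j\Ric_{i_rj}T_{\dots j\dots}-\sum_{r\neq s}\sum_{j,k}R_{i_rji_sk}T_{\dots j\dots k\dots},
\end{equation}
where $j$ replaces $i_r$ and $k$ replaces $i_s$. For $R=I$, this operator is multiplication by $p(n-p)$ on $p$-forms and by $4(n-1)$ on Weyl tensors. A harmonic form $\omega$ and a harmonic Weyl tensor $W$ satisfy
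\begin{equation}\label{eq:bochner}
\begin{aligned}
\tfrac12\Delta|\omega|^2&=|\nabla\omega|^2+\langle\Ric_L\omega,\omega\rangle,\\
\tfrac12\Delta|W|^2&=|\nabla W|^2+\tfrac12\langle\Ric_LW,W\rangle;
\end{aligned}
\end{equation}
see \cite{PW21,FL26}.

We norm $p$-forms so that the forms $e_J=e_{j_1}\wedge\dots\wedge e_{j_p}$ are orthonormal, and let symmetric endomorphisms act on them as derivations. Thus $\vp e_J=(\sum_{j\in J}a_j)e_J$ for $\vp=\operatorname{diag}(a_1,\dots,a_n)$. For a unit $p$-form $\omega$, put $\Pi_{jk}=\langle\iota_{e_j}\omega,\iota_{e_k}\omega\rangle$. Then
\[
0\leq\Pi\leq1,\qquad\tr\Pi=p,\qquad\langle\vp\omega,\omega\rangle=\langle\Pi,\vp\rangle.
\]
In this notation, \cite[Proposition 2.1]{NPW23} states that
\begin{equation}\label{eq:NPW}
\frac32\langle\Ric_L\omega,\omega\rangle=[|\vp\omega|^2]+\frac{n-2p}n\langle\Ric,\Pi\rangle+\frac{p^2}{n^2}\scal.
\end{equation}

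For an algebraic Weyl tensor $W$, put $|W|^2=\sum W_{ijkl}^2$ and $\check W_{ij}=\sum W_{iuvw}W_{juvw}$, and define
\[
C(\vp)=4\tr(\check W\vp^2)+\sum\vp_{ik}\vp_{jl}\,(4W_{ijuv}W_{kluv}-8W_{iujv}W_{kulv}).
\]
For diagonal $\vp$, this is $C(\vp)=\sum(a_i+a_j-a_k-a_l)^2W_{ijkl}^2$. The following identity is due to Fu and Lu \cite[Proposition 3.1]{FL26}; see \cite{LP26} for the Einstein case.

\begin{lemma}\label{lem:FL}
$\langle\Ric_LW,W\rangle=2[C]$.
\end{lemma}

\begin{proof}
Put $A=\sum R_{ijkl}W_{ijuv}W_{kluv}$ and $B=\sum R_{ikjl}W_{iujv}W_{kulv}$. The Bianchi identity gives
\[
\sum R_{ikjl}W_{ijuv}W_{kluv}=\tfrac12A,\qquad\sum R_{ijkl}W_{iujv}W_{kulv}=\tfrac14A.
\]
Hence \eqref{eq:RicL} yields $\langle\Ric_LW,W\rangle=4\langle\Ric,\check W\rangle-2A-8B$.

Since $C(\vp+tg)=C(\vp)$, only the term $\bar R$ in \eqref{eq:proj} contributes to $[C]$. Using $\bar R_{ik,jl}=-R_{ijkl}+\frac12R_{ikjl}$, we obtain
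\[
[C]=2\langle\Ric,\check W\rangle+4\big(-\tfrac34A\big)-8\big(\tfrac12B-\tfrac14A\big)=2\langle\Ric,\check W\rangle-A-4B.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}

In the next two subsections, $\vp$ denotes a unit tensor in $S_0^2(V)$.

\subsection{Proof of Lemma \ref{lem:main}(1)}

Since $\Ric_L$ commutes with the Hodge star, we may assume that $2\leq p\leq\frac n2$ and $|\omega|=1$. By \eqref{eq:NPW} and \eqref{eq:traces}, we have $\frac32\langle\Ric_L\omega,\omega\rangle=[Q_0]$, where
\[
Q_0(\vp)=|\vp\omega|^2+\kappa\tr(\Pi\vp^2)+\frac{2p(p+2)}\ell|\vp|^2,\qquad\kappa=\frac{2(n-2p)}{n+4}.
\]
The form $Q_0$ is positive definite, and taking $R=I$ shows that $\tr Q_0=\frac32p(n-p)$. By Lemma \ref{lem:weight}, it suffices to find a positive definite $Q$ such that $[Q]=[Q_0]$ for all $R$ and
\[
Q(\vp)<H:=\frac{3np(n-p)}{2(n-1)(n+2)}.
\]

\smallskip\noindent\emph{Step 1: the range in which $Q_0$ suffices.}
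Diagonalize $\vp$ and write $\omega=\sum\omega_Je_J$ and $m_J=\sum_{j\in J}a_j$. Then
\[
|\vp\omega|^2+\kappa\tr(\Pi\vp^2)=\sum_J\omega_J^2\Big(m_J^2+\kappa\sum_{j\in J}a_j^2\Big).
\]
Since $\sum a_j=0$ and $\sum a_j^2=1$, the Cauchy--Schwarz inequality gives
\[
\sum_{j\in J}a_j^2\leq1-\frac{m_J^2}{n-p},\qquad m_J^2\leq\frac{p(n-p)}n.
\]
As $0\leq\kappa<n-p$, each bracket above is at most $(p+\kappa)\frac{n-p}n=\frac{(p+2)(n-p)}{n+4}$. Therefore
\[
Q_0(\vp)\leq\frac{n(p+2)(n-p+2)}\ell.
\]
This bound is less than $H$ if and only if
\[
4(n-1)(n+2)<p(n-p)(n+14).
\]
The inequality holds for $p\geq4$, since then $n\geq8$ and $p(n-p)\geq4(n-4)$. For $p=3$ it reads $n^2-29n+118<0$, and so it holds for $6\leq n\leq24$. For $(p,n)=(2,5)$ it reads $112<114$. It remains to treat $p=3$, $n\geq25$, and $p=2$, $n\geq6$.

\smallskip\noindent\emph{Step 2: a change of weights.}
Apply Lemma \ref{lem:null} to
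\[
\Sigma_{iljk}=\Pi_{il}\Pi_{jk}+\Pi_{ij}\Pi_{lk}+\Pi_{ik}\Pi_{lj},\qquad\sigma=p\Pi+2\Pi^2.
\]
The first term of $N_\Sigma(\vp)$ is $\langle\Pi,\vp\rangle^2+2\tr(\Pi\vp\Pi\vp)$. Put
\[
D=\Pi-\Pi^2\geq0,\qquad\Var(\vp)=|\vp\omega|^2-\langle\vp\omega,\omega\rangle^2\geq0.
\]
Collecting terms, we find that $Q_1:=Q_0-N_\Sigma$ is given by
\begin{equation}\label{eq:Q1}
Q_1(\vp)=\Var(\vp)+|\Pi\vp-\vp\Pi|^2+\frac{2n}{n+4}\tr(D\vp^2)+\frac{4\tr D}\ell|\vp|^2.
\end{equation}
In particular $Q_1\geq0$. If $Q_1(\vp)<H$ for all unit $\vp$, then $Q=(1-\varepsilon)Q_1+\varepsilon Q_0$ has all the required properties for small $\varepsilon>0$.

In an eigenbasis of $\Pi$, with eigenvalues $\pi_i\in[0,1]$,
\[
E(\vp):=|\Pi\vp-\vp\Pi|^2+2\tr(D\vp^2)=\sum_{i,j}\vp_{ij}^2(\pi_i+\pi_j-2\pi_i\pi_j)\leq1.
\]
By \eqref{eq:Q1},
\begin{equation}\label{eq:Q1bound}
Q_1(\vp)\leq\Var(\vp)+E(\vp)+\frac{4p}\ell.
\end{equation}

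\smallskip\noindent\emph{Step 3: $p=3$ and $n\geq25$.}
The quantity $\Var(\vp)$ is the variance of the numbers $m_J$ under the probabilities $\omega_J^2$. Any two of these numbers differ by at most $\sqrt6$, so $\Var(\vp)\leq\frac64$. Hence $Q_1(\vp)\leq\frac52+\frac{12}\ell<3<H$.

\smallskip\noindent\emph{Step 4: $p=2$ and $n\geq6$.}
Write $\omega=\sum_kc_ke_{2k-1}\wedge e_{2k}$ with $c_k\geq0$ and $\sum c_k^2=1$. Let $V_k$ be the span of $e_{2k-1},e_{2k}$. If $n$ is odd, let $V_0=\R e_n$ and $c_0=0$. Then $\Pi=c_k^2$ on $V_k$. Split $\vp$ into its block-diagonal part $\vp'$ and its parts $\vp^{kl}$, $k<l$, which interchange $V_k$ and $V_l$. These parts need not be traceless. The forms $\Var$, $E$, and $|\cdot|^2$ are additive under this splitting.

For $\vp^{kl}$ we have $\Var(\vp^{kl})\leq\frac12(c_k+c_l)^2|\vp^{kl}|^2$. With $x=c_kc_l$, this gives
\[
(\Var+E)(\vp^{kl})\leq\Big(\frac32(c_k^2+c_l^2)+x-2x^2\Big)|\vp^{kl}|^2\leq\frac{13}8|\vp^{kl}|^2.
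\]
For $\vp'$, let $2f_k$ be its trace on $V_k$, $k\geq1$. Then $\Var(\vp')$ is the variance of the numbers $2f_k$ under the probabilities $c_k^2$. Thus
\[
\Var(\vp')\leq(\max f_k-\min f_k)^2\leq2\sum f_k^2\leq|\vp'|^2.
\]
Also $E(\vp')\leq\frac12|\vp'|^2$, since $2c_k^2(1-c_k^2)\leq\frac12$. Hence $\Var(\vp)+E(\vp)\leq\frac{13}8$, and \eqref{eq:Q1bound} yields
\[
Q_1(\vp)\leq\frac{13}8+\frac1{10}<\frac95\leq\frac{3n(n-2)}{(n-1)(n+2)}=H.
\]
This proves Lemma \ref{lem:main}(1).\qed

\subsection{Proof of Lemma \ref{lem:main}(2)}

Li and Petersen \cite{LP26} treated Einstein metrics by combining two expressions for the curvature term. Lemma \ref{lem:null} provides such a combination for arbitrary $R$.

Let $U=\bar W^2$ and $\Sigma_{iljk}=U_{il,jk}+U_{ij,lk}+U_{ik,lj}$. Since $W$ is traceless, the Bianchi identity gives $\sigma_{jk}=2\sum\bar W_{ij,uv}\bar W_{ik,uv}=\frac32\check W_{jk}$. Put
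\[
\beta=\frac6{n+4},\qquad\gamma=\frac3\ell.
\]
For $\vp=\operatorname{diag}(a_1,\dots,a_n)$, we then have
\[
N_\Sigma(\vp)=|\bar W\vp|^2+2\sum\bar W_{ij,uv}^2a_ia_j-\beta\sum\check W_{ii}a_i^2+\gamma|W|^2.
\]
Set $Q=3C+dN_\Sigma$, where $d\in(0,8)$ will be chosen below. By Lemmas \ref{lem:null} and \ref{lem:FL}, $[Q]=\frac32\langle\Ric_LW,W\rangle$, and so $\tr Q=6(n-1)|W|^2$. By Lemma \ref{lem:weight}, it suffices to prove that
\begin{equation}\label{eq:goal}
0<\frac{Q(\vp)}{|W|^2}<\frac{6n}{n+2}.
\end{equation}

We shall show that
\begin{equation}\label{eq:claim}
0<\frac{Q(\vp)}{|W|^2}\leq\max\{H_1,H_2\},
\end{equation}
where
\begin{align*}
H_1&=8-d\Big(\frac38+\frac\beta4-\gamma\Big)=8-\frac{3d(n^2+10n+8)}{8\ell},\\
H_2&=\frac d2\Big(\frac{n-1}n+\frac{n-3}{n+4}\Big)+d\gamma=\frac{d(n-1)(n^2+3n+4)}{n\ell}.
\end{align*}
Both numbers are less than $\frac{6n}{n+2}$ precisely when
\[
\frac{16(n+4)(n+8)}{3(n^2+10n+8)}<d<\frac{6n^2(n+4)}{(n-1)(n^2+3n+4)}.
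\]
For $n\geq5$ the left endpoint is less than $8$. It is also less than the right endpoint, because
\[
9n^2(n^2+10n+8)-8(n+8)(n-1)(n^2+3n+4)=(n-4)(n^3+14n^2-8n-64)>0.
\]
Thus \eqref{eq:claim} implies \eqref{eq:goal} for a suitable $d\in(0,8)$.

Following \cite{LP26}, we split $W$ in an eigenbasis of $\vp$ into pieces of three kinds:
\begin{itemize}
\item for each set of four distinct indices, the components with those indices;
\item for each $j<k$, the components $W_{ijik}$ with $i\neq j,k$;
\item the components $W_{ijij}$.
\end{itemize}
Each piece includes the components related to these by the curvature symmetries, and is itself a Weyl tensor. The three kinds contribute to $\bar W\vp$, respectively, nothing, only the $(j,k)$ and $(k,j)$ entries, and only the diagonal. Hence $Q(\vp)$ and $|W|^2$ are additive over the pieces, and it suffices to prove \eqref{eq:claim} for a single nonzero piece.

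\smallskip\noindent\emph{Case 1: four distinct indices, say $1,2,3,4$.}
Let $(w_1,w_2,w_3)=(W_{1234},W_{1342},W_{1423})$ and $\theta_m=w_m^2/\sum w_i^2$. Since $\sum w_i=0$, we have $0\leq\theta_m\leq\frac23$. Put
\[
y_0=\tfrac12(a_1+a_2+a_3+a_4),\qquad y_m=a_1+a_{m+1}-y_0\quad(m=1,2,3).
\]
Then $\sum_{m=0}^3y_m^2=\sum_{i=1}^4a_i^2\leq1$ and $|W|^2=8\sum w_i^2$. Moreover,
\[
\bar W_{12,34}^2=\tfrac14(2-3\theta_1)\sum w_i^2,\qquad a_1a_2+a_3a_4=\tfrac12(y_0^2+y_1^2-y_2^2-y_3^2),
\]
and similarly for the other two pairings. It follows that
\[
\frac{Q(\vp)}{|W|^2}=d\gamma+d\Big(\frac38-\frac\beta4\Big)y_0^2+\sum_{m=1}^3\Big(d\Big(\frac18-\frac\beta4\Big)+\Big(12-\frac{3d}4\Big)\theta_m\Big)y_m^2.
\]
This is a convex combination of five numbers. Two of them, $d\gamma$ and $d(\frac38-\frac\beta4+\gamma)$, lie in $(0,H_2]$. The other three lie between
\[
d\Big(\frac18-\frac\beta4+\gamma\Big)=\frac{d(n-2)(n-4)}{8\ell}>0
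\]
and $H_1$. This proves \eqref{eq:claim} in Case 1.

\smallskip\noindent\emph{Case 2: the components $u_i=W_{ijik}$ for fixed $j<k$.}
Here all sums run over $i\neq j,k$. Normalize $\sum u_i^2=1$, so that $|W|^2=8$. Since $\sum u_i=0$, we have $u_i^2\leq\frac{n-3}{n-2}$. Put
\[
s=\frac{a_j+a_k}{\sqrt2},\quad y=\frac{a_j-a_k}{\sqrt2},\quad r^2=\sum a_i^2,\quad\mu_1=\sum u_i^2a_i,\quad\mu_2=\sum u_i^2a_i^2.
\]
Then $r^2+s^2+y^2=1$ and $\mu_1^2\leq\mu_2\leq\frac{n-3}{n-2}r^2$. From $\bar W_{ii,jk}=-u_i$ and $\bar W_{ij,ik}=\frac12u_i$, we obtain
\[
\frac{Q(\vp)}{|W|^2}=\Big(6-\frac d4(1+\beta)\Big)y^2+\frac d4F+d\gamma,
\]
where
\[
F=\Big(\sum u_ia_i\Big)^2+(1-\beta)(2\mu_2+s^2)+\sqrt2\,s\mu_1.
\]

Using $1-\beta=\frac{n-2}{n+4}$ and $\sqrt2\,s\mu_1\leq s^2+\frac12r^2$, we get
\[
F\leq\Big(\frac32+\frac{2(n-3)}{n+4}\Big)(r^2+s^2).
\]
Since $\frac34\leq\frac{n-1}n$ and $6-\frac d4(1+\beta)+d\gamma\leq H_1$, it follows that $Q(\vp)/|W|^2\leq H_1y^2+H_2(r^2+s^2)$.

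For the lower bound, the coefficient of $y^2$ is positive, and
\[
F\geq\Big(\frac12-\beta\Big)(2\mu_1^2+s^2)=\frac{n-8}{2(n+4)}(2\mu_1^2+s^2).
\]
So $Q(\vp)>0$ if $n\geq8$. For $n=5,6,7$, it suffices to show that $2\mu_1^2+s^2<\frac{24}{(8-n)(n+2)}$, and this bound equals $\frac87,\frac32,\frac83$, respectively. By the Cauchy--Schwarz inequality,
\[
2\mu_1^2+s^2\leq\max\Big\{1,\,2\sum u_i^4\Big\}.
\]
For $n=5$ we have $\sum u_i^4=\frac12$. For $n=6$ we have $\sum u_i^4<\frac34$, since $u_i^2\leq\frac34$ and not every nonzero $u_i^2$ can equal $\frac34$. For $n=7$ we have $\sum u_i^4\leq1$. This completes Case 2.

\smallskip\noindent\emph{Case 3: the components $K_{ij}=W_{ijij}$.}
The matrix $K$ is symmetric, with zero diagonal and zero row sums. Normalize $\sum_{i,j}K_{ij}^2=1$, so that $|W|^2=2$. Put
\[
\rho_i=\sum_jK_{ij}^2,\quad v=Ka,\quad X=\sum_i\rho_ia_i^2,\quad Y=\sum_{i,j}K_{ij}^2a_ia_j,\quad Z=|v|^2.
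\]
Here $C(\vp)=0$, $\bar W_{ii,jj}=-K_{ij}$, and $\bar W_{ij,ij}=\frac12K_{ij}$. Therefore
\begin{equation}\label{eq:case3}
\frac{Q(\vp)}{|W|^2}=\frac d2\big(Z+Y+2(1-\beta)X\big)+d\gamma.
\end{equation}
We claim that
\begin{equation}\label{eq:three}
Z\leq1-\frac n{n-1}X,\qquad Z\leq n(X-Y),\qquad X\leq\frac{n-3}{2(n-2)}.
\end{equation}
The first inequality follows by applying Cauchy--Schwarz to $v_i=\sum_{j\neq i}K_{ij}(a_j+\frac{a_i}{n-1})$. The second also appears in \cite{LP26}. It follows from $\sum v_i=0$ and
\[
2Z=\sum_{i,j}K_{ij}(a_j-a_i)(v_i-v_j)\leq\sqrt{2(X-Y)}\,\sqrt{2nZ}.
\]
For the third, the zero row sums give
\[
2\rho_1=-\sum_{j,l\geq2,\ j\neq l}K_{jl}(K_{1j}+K_{1l})\leq\sqrt{1-2\rho_1}\,\sqrt{2(n-3)\rho_1}.
\]
Thus $\rho_1\leq\frac{n-3}{2(n-2)}$, and the same holds for every $\rho_i$.

By \eqref{eq:three},
\[
Z+Y\leq\frac{n-1}nZ+X\leq\frac{n-1}n,\qquad2(1-\beta)X\leq\frac{n-3}{n+4}.
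\]
So \eqref{eq:case3} is at most $H_2$.

For the lower bound, we must show that
\begin{equation}\label{eq:lower}
Z+(X+Y)+\frac{n-8}{n+4}X+\frac6\ell>0.
\end{equation}
Since $X+Y=\frac12\sum K_{ij}^2(a_i+a_j)^2\geq0$, this is clear for $n\geq8$. For $n=7$ it follows from $X\leq\frac25$.

For $n=6$, the sum of the last two terms is $\frac15(\frac38-X)\geq0$, so we may assume that $X+Y=0$. Then $a_j=-a_i$ whenever $K_{ij}\neq0$. A nonzero row of $K$ has at least two nonzero entries, so $a_i^2\leq\frac13$ whenever $\rho_i\neq0$. Hence $X\leq\frac13$, and \eqref{eq:lower} follows.

Finally, let $n=5$. The zero row sums give $K_{45}=K_{12}+K_{13}+K_{23}$, and similarly for $K_{34}$ and $K_{35}$. Substituting these into $\sum_{i<j}K_{ij}^2=\frac12$ yields
\[
\sum_{l=3}^5(K_{1l}^2+K_{2l}^2+K_{1l}K_{2l})=\frac14.
\]
By symmetry, $(K^2)_{ij}=\frac14+2K_{ij}^2-\rho_i-\rho_j$ for all $i\neq j$, while $(K^2)_{ii}=\rho_i$. Therefore
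\[
Z=3X+2Y-\tfrac14\geq X-\tfrac14.
\]
The left-hand side of \eqref{eq:lower} is at least $Z-\frac13X+\frac2{21}$. This is positive if $X<\frac27$. If $X\geq\frac27$, it is at least $\frac23X-\frac14+\frac2{21}\geq\frac1{28}$. This proves \eqref{eq:claim}, and with it Lemma \ref{lem:main}(2).\qed

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:weyl}}

We use two results of Li. First, $\alpha_n$-positivity implies $\Ric>0$, and $\alpha_n$-nonnegativity implies $\Ric\geq0$ \cite[Theorem 1.6]{Li22}. Second, the universal cover of a complete, nonflat, locally reducible, $\alpha_n$-nonnegative manifold is isometric to $\mathbb S^{n-1}\times\R$ up to scaling \cite{Li24b}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\Rtwo$ is $\alpha_n$-nonnegative and that $g$ is not flat. By the Cheeger--Gromoll theorem \cite{CG71}, $\widetilde M$ is either compact or splits off a line. In the latter case it is $\mathbb S^{n-1}\times\R$ up to scaling. This cannot happen in part (1), where $\Ric>0$.

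Assume now that $\widetilde M$ is compact. It is simply connected, so $b_1=b_{n-1}=0$. Let $\omega$ be a harmonic $p$-form on $\widetilde M$ with $2\leq p\leq n-2$. By Lemma \ref{lem:main}(1), $\langle\Ric_L\omega,\omega\rangle\geq0$. Integrating \eqref{eq:bochner} shows that $\omega$ is parallel and that $\langle\Ric_L\omega,\omega\rangle\equiv0$. At a point where $R\neq0$, the lemma forces $\omega=0$. Hence $\omega\equiv0$, and $\widetilde M$ is a rational homology sphere by Hodge theory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
By Theorem \ref{thm:main}, we may assume that $\widetilde M$ is compact and nonflat. The preceding argument, now with Lemma \ref{lem:main}(2), gives $W\equiv0$. By Kuiper's theorem \cite{Kui49}, $\widetilde M$ is conformally diffeomorphic to $\mathbb S^n$. The deck group is then a finite group of M\"obius transformations, so it is conjugate to a subgroup of $O(n+1)$. Thus $(M,g)$ is conformally diffeomorphic to a spherical space form.

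If $g$ has harmonic curvature, its scalar curvature is constant. By Obata's theorem \cite{Oba71}, a metric of constant scalar curvature that is conformal to a closed Einstein metric is itself Einstein. Since $W=0$, the metric $g$ has constant sectional curvature.
\end{proof}

\subsection{Optimality}

The first example shows that $\alpha_n$ cannot be increased in either theorem.

\begin{example}
On $\mathbb S^{n-1}\times\mathbb S^1$, the eigenvalues of $\Rtwo$ are $-\frac{n-2}n$ with multiplicity one, $0$ with multiplicity $n-1$, and $1$ otherwise \cite{Li24a}. For $\alpha\geq n$, the sum defining $\alpha$-positivity equals $\alpha-\alpha_n$. So this manifold is $\alpha$-positive for every $\alpha>\alpha_n$. It has parallel curvature and infinite fundamental group.
\end{example}

The second example shows that, in every dimension, the hypothesis of Theorem \ref{thm:main} allows curvature tensors that the classification in \cite{BT26} does not cover.

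\begin{example}\label{ex:PIC}
Let $n\geq5$. Let $R_{FS}$ be the curvature tensor of $\mathbb{CP}^2$ with sectional curvatures in $[1,4]$, so that $\Ric=6g$. Its operator of the second kind has eigenvalues $-2$ and $4$, with multiplicities $3$ and $6$ \cite{BK78}. Extend $R_{FS}-4I$ by zero from $\R^4$ to $\R^n$, and add $4I$. The resulting tensor $R$ restricts to $R_{FS}$ on $\R^4$, so it has a four-frame of zero isotropic curvature.

The eigenvalues of $\Rtwo$ are $-2$ with multiplicity $3$, then $4$ with multiplicity $N-4$, and finally $4+\frac{6(n-4)}n$. For $3\leq\alpha\leq N-1$, the sum defining $\alpha$-positivity is $4\alpha-18$. Hence, for every $\alpha>4\frac12$ and all sufficiently small $\varepsilon>0$, the tensor $R-\varepsilon I$ is $\alpha$-positive and has a four-frame of negative isotropic curvature.
\end{example}

\end{document}
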